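# Three points instead of a net: a short proof of the dimension-free bound for sums of random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of Zhivotovskiy's effective-rank bound for sums of independent positive semi-definite matrices, with constant 18 in place of 20. The passage from one fixed direction to the operator norm uses the Cauchy–Schwarz inequality, a union bound over four events, and the parallelogram law. The proof needs no nets, chaining, relative entropy or high moments, and it cites no other result.

## 1. Introduction

We write $|x|$ for the Euclidean norm, $\|A\|$ for the operator norm, and
$$\|Y\|_{\psi_1}=\inf\{c>0:\ \mathbf E\,e^{|Y|/c}\le 2\}.$$
Throughout, $\Sigma$ is a nonzero positive semi-definite $d\times d$ matrix. Its effective rank is
$$r=\operatorname{Tr}\Sigma/\|\Sigma\|\ \ge 1 .$$

**Theorem 1.** *Let $M_1,\dots,M_n$ be independent copies of a symmetric positive semi-definite random matrix $M$ with $\mathbf EM=\Sigma$. Suppose that for some $\kappa\ge1$,*
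$$\|x^{\mathsf T}Mx\|_{\psi_1}\le\kappa^2\,x^{\mathsf T}\Sigma x\qquad\text{for all }x\in\mathbb R^d. \tag{1}$$
*If $t>0$ and $n\ge 4r+t$, then with probability at least $1-e^{-t}$,*
$$\Big\|\frac1n\sum_{i=1}^nM_i-\Sigma\Big\|\le 18\,\kappa^2\|\Sigma\|\sqrt{\frac{4r+t}{n}} .$$

With 20 in place of 18, this is the main theorem of Zhivotovskiy [14, Theorem 1]. The hypotheses, the range of $n$ and the probability are the same.

### Earlier proofs

For $\Sigma=I_d$, the textbook proof combines a scalar Bernstein inequality with a union bound over a net of $9^d$ points [13, Chapter 4]. The difficulty is to replace $d$ by $r$. The following approaches are known.

* **Chaining.** Koltchinskii and Lounici [7] treated $M=XX^{\mathsf T}$ with $X$ sub-Gaussian. Their proof, and the later one by Liaw, Mehrabian, Plan and Vershynin [10], rely on generic chaining and the majorizing measure theorem. Van Handel [12] gave a simpler argument for Gaussian $X$.

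* **Entropy duality.** Zhivotovskiy [14] proved the general statement by the PAC-Bayesian method. He uses the variational formula for relative entropy, constructs pairs of truncated non-isotropic Gaussian posteriors, and computes their divergence from a Gaussian prior.

* **High moments.** Bahmani [3, Section 4.1] removed the entropy and obtained the theorem up to an unspecified constant. This is the simplest proof of the general statement that I know of. He tests the error matrix $S$ on a Gaussian vector $g$ and bounds high moments of $g^{\mathsf T}Sg$, using symmetrization and Latała's moment inequality. He also needs a lower bound on the tail of $|g^{\mathsf T}Ag|$, uniformly over symmetric $A$ of norm one.

* **Reduction to low rank.** For approximate matrix multiplication, Cohen, Nelson and Woodruff [6] reduce stable rank to rank by splitting the spectrum into blocks. They do not state Theorem 1, but their reduction, added to the net argument, is another elementary route to bounds of this type.

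### What is new

The contribution is the proof, and specifically Lemma 2 below, which to my knowledge is new. It shows that every random symmetric matrix $S$ satisfies, for every $\varepsilon>0$,
$$\mathbf P\big(\|S\|>9\varepsilon\|\Sigma\|\big)\ \le\ 9e^{r}\,\sup_{x\in\mathbb R^d}\mathbf P\big(|x^{\mathsf T}Sx|>\varepsilon\,x^{\mathsf T}\Sigma x\big). \tag{2}$$
This has the form of the net bound, with $9e^r$ in place of $9^d$. Theorem 1 then follows from a scalar Chernoff bound at a single level.

The lemma takes the place of the entropy argument in [14], of the moment and lower tail estimates in [3], and of both the net and the blocks in the route through [6]. It does not require inverting or diagonalizing $\Sigma$.

The ingredients have precedents. Perturbing a direction by Gaussian noise, at a scale set by the effective rank, comes from the PAC-Bayesian literature [5, 14]. Averaging over a Gaussian test vector is also the starting point of [3]. Gaussian shifts replace volume in the standard proof of the dual Sudakov inequality [9, Section 3.3]. Recovering a polynomial at a given point from its values on a random line is the idea of random self-reduction, due to Beaver and Feigenbaum [4] and Lipton [11].

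## 2. The proof

Let $g$ be a standard Gaussian vector in $\mathbb R^d$, and let $\gamma$ be its law. The first lemma is deterministic. It says that a quadratic form which is small outside a set of Gaussian measure $e^{-r}/9$ has small norm.

**Lemma 2.** *Let $S$ be a symmetric $d\times d$ matrix, let $\varepsilon>0$, and put*
$$B=\{x\in\mathbb R^d:\ |x^{\mathsf T}Sx|>\varepsilon\,x^{\mathsf T}\Sigma x\}.$$
*If $\gamma(B)\le e^{-r}/9$, then $\|S\|\le9\varepsilon\|\Sigma\|$.*

*Proof.* Write $Q(x)=x^{\mathsf T}Sx$ and $q(x)=x^{\mathsf T}\Sigma x$. Choose an eigenvector $w$ of $S$ with $|w|^2=r$ and $|Q(w)|=r\|S\|$. Note that $q(w)\le r\|\Sigma\|=\operatorname{Tr}\Sigma$.

The law of $g\pm w$ has density $e^{\pm\langle x,w\rangle-r/2}$ with respect to $\gamma$, and the square of this density has integral $e^r$. By Cauchy–Schwarz,
$$\mathbf P(g\pm w\in B)\le\sqrt{e^r\gamma(B)}\le\tfrac13 .$$
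Also $\mathbf P(g\in B)\le\frac1{9e}<\frac1{12}$. Since $\mathbf E\,q(g)=\operatorname{Tr}\Sigma$, Markov's inequality gives $\mathbf P(q(g)>4\operatorname{Tr}\Sigma)\le\frac14$.

These four probabilities sum to less than $\frac13+\frac13+\frac1{12}+\frac14=1$. Hence there is a point $x$ with
$$x-w,\ x,\ x+w\notin B\qquad\text{and}\qquad q(x)\le4\operatorname{Tr}\Sigma .$$
The parallelogram law, applied first to $Q$ and then to $q$, gives
$$
\begin{aligned}
2r\|S\|=2|Q(w)|&=|Q(x+w)+Q(x-w)-2Q(x)|\\
&\le\varepsilon\,\big(q(x+w)+q(x-w)+2q(x)\big)\\
&=\varepsilon\,\big(4q(x)+2q(w)\big)\ \le\ 18\,\varepsilon\operatorname{Tr}\Sigma .
\end{aligned}
$$
Divide by $2r$. ∎

If $S$ is random, then so is $B$. Lemma 2, Markov's inequality and Fubini's theorem give
$$\mathbf P\big(\|S\|>9\varepsilon\|\Sigma\|\big)\le\mathbf P\big(\gamma(B)>e^{-r}/9\big)\le9e^r\,\mathbf E\,\gamma(B)=9e^r\!\int\mathbf P(x\in B)\,d\gamma(x).$$
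This proves (2).

The second lemma is the usual scalar Bernstein bound. We include its proof to fix the constant.

**Lemma 3.** *Let $Y_1,\dots,Y_n$ be independent with $\mathbf E\,e^{|Y_i|}\le2$. For $0<u\le n$,*
$$\mathbf P\Big(\Big|\frac1n\sum_{i=1}^n(Y_i-\mathbf EY_i)\Big|>2\sqrt{u/n}\Big)\le2e^{-u}.$$

*Proof.* For $|\lambda|\le1$, the exponential series gives $e^{\lambda y}\le1+\lambda y+\lambda^2(e^{|y|}-1)$. Therefore
$$\mathbf E\,e^{\lambda Y_i}\le1+\lambda\mathbf EY_i+\lambda^2\le e^{\lambda\mathbf EY_i+\lambda^2}.$$
Take $\lambda=\sqrt{u/n}$. By independence and Markov's inequality, each of the two events $\pm\sum_i(Y_i-\mathbf EY_i)>2n\lambda$ has probability at most $e^{n\lambda^2-2n\lambda^2}=e^{-u}$. ∎

**Proof of Theorem 1.** Put
$$S=\frac1n\sum_{i=1}^nM_i-\Sigma,\qquad u=4r+t\le n,\qquad\varepsilon=2\kappa^2\sqrt{u/n}.$$
Fix $x$ with $x^{\mathsf T}\Sigma x>0$. By (1), the variables $Y_i=x^{\mathsf T}M_ix/(\kappa^2x^{\mathsf T}\Sigma x)$ satisfy $\mathbf E\,e^{|Y_i|}\le2$. Lemma 3 gives
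$$\mathbf P\big(|x^{\mathsf T}Sx|>\varepsilon\,x^{\mathsf T}\Sigma x\big)\le2e^{-u}.$$
The same bound holds when $x^{\mathsf T}\Sigma x=0$, because (1) then forces $x^{\mathsf T}Sx=0$ almost surely. By (2),
$$\mathbf P\Big(\|S\|>18\kappa^2\|\Sigma\|\sqrt{u/n}\Big)\le18\,e^{r-u}=18\,e^{-3r}e^{-t}\le e^{-t},$$
since $r\ge1$ and $e^3>18$. ∎

## 3. Two by-products

The proof of Theorem 1 is complete, and nothing in this section is needed for it.

### Fewer hypotheses and every sample size

We did not use that the $M_i$ are identically distributed or positive semi-definite. The condition $u\le n$ entered only in Lemma 3. For $u>n$, taking $\lambda=1$ in that proof gives
$$\mathbf P\Big(\Big|\sum_i(Y_i-\mathbf EY_i)\Big|>2u\Big)\le2e^{n-2u}\le2e^{-u}.$$

Now let $M_1,\dots,M_n$ be any independent symmetric random matrices that satisfy (1) with a common $\Sigma$, which need not be their mean. The same proof shows that for all $n\ge1$ and $t>0$, with probability at least $1-e^{-t}$,
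$$\Big\|\frac1n\sum_{i=1}^n(M_i-\mathbf EM_i)\Big\|\le18\,\kappa^2\|\Sigma\|\max\Big\{\sqrt{\frac{4r+t}n},\ \frac{4r+t}n\Big\}.$$

### Tensors

For forms of degree $s$, we use $s+1$ collinear points instead of three.

**Proposition 4.** *Let $F$ be a random homogeneous polynomial of degree $s\ge1$ on $\mathbb R^d$, and put $\|F\|=\max_{|v|=1}|F(v)|$. For every $\varepsilon>0$,*
$$\mathbf P\big(\|F\|>(6e)^s\varepsilon\|\Sigma\|^{s/2}\big)\le4(s+1)^2e^r\,\sup_x\mathbf P\big(|F(x)|>\varepsilon\,(x^{\mathsf T}\Sigma x)^{s/2}\big).$$

*Proof.* Fix a realization of $F$. Let $q(x)=x^{\mathsf T}\Sigma x$ and $B=\{x:|F(x)|>\varepsilon q(x)^{s/2}\}$. Suppose that $\gamma(B)\le e^{-r}/(4(s+1)^2)$.

Choose $w$ with $|w|=\sqrt r/s$ and $|F(w)|=|w|^s\|F\|$. For $0\le j\le s$ we have $|jw|^2\le r$, so Cauchy–Schwarz gives, as before,
$$\mathbf P(g+jw\in B)\le\sqrt{e^r\gamma(B)}\le\frac1{2(s+1)} .$$
Since $\frac12+\frac14<1$, there is an $x$ with $q(x)\le4\operatorname{Tr}\Sigma$ such that $x,x+w,\dots,x+sw$ all lie outside $B$. The triangle inequality for the seminorm $\sqrt q$ gives $\sqrt{q(x+jw)}\le3\sqrt{\operatorname{Tr}\Sigma}$.

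The polynomial $\tau\mapsto F(x+\tau w)$ has degree at most $s$, and its coefficient of $\tau^s$ is $F(w)$. Taking its $s$-th finite difference, we get
$$s!\,\Big(\frac{\sqrt r}s\Big)^s\|F\|=\Big|\sum_{j=0}^s(-1)^{s-j}\binom sjF(x+jw)\Big|\le2^s\varepsilon\,\big(3\sqrt{\operatorname{Tr}\Sigma}\big)^s .$$
Since $s!\ge(s/e)^s$, this yields $\|F\|\le(6e)^s\varepsilon\|\Sigma\|^{s/2}$. Markov's inequality and Fubini's theorem finish the proof, as they did for (2). ∎

To apply this, we quote a scalar inequality, which follows from [8, Theorem 3.1] after centering. If $s\ge2$ and $Y_1,\dots,Y_n$ are independent with $\mathbf E\exp(|Y_i|^{2/s})\le2$, then for all $u>0$,
$$\mathbf P\Big(\Big|\sum_i(Y_i-\mathbf EY_i)\Big|>C_s\big(\sqrt{nu}+u^{s/2}\big)\Big)\le2e^{-u}. \tag{3}$$
Here and below, $C_s$ and $C_s'$ depend only on $s$.

**Corollary 5.** *Let $s\ge2$ be an integer. Let $X_1,\dots,X_n$ be independent copies of a random vector $X$ such that $M=XX^{\mathsf T}$ satisfies (1). For every $t>0$, with probability at least $1-e^{-t}$,*
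$$\sup_{|v|=1}\Big|\frac1n\sum_{i=1}^n\langle X_i,v\rangle^s-\mathbf E\langle X,v\rangle^s\Big|\le C_s'\,\kappa^s\|\Sigma\|^{s/2}\Big(\sqrt{\frac{r+t}n}+\frac{(r+t)^{s/2}}n\Big).$$

*Proof.* Let $F(x)=\frac1n\sum_i\langle X_i,x\rangle^s-\mathbf E\langle X,x\rangle^s$, and put
$$u=r+t+\log\big(8(s+1)^2\big),\qquad\varepsilon=C_s\kappa^s\big(\sqrt{u/n}+u^{s/2}/n\big).$$
If $q(x)=0$, then $F(x)=0$ almost surely. Otherwise apply (3) to $Y_i=\langle X_i,x\rangle^s/(\kappa^2q(x))^{s/2}$. In both cases $\mathbf P(|F(x)|>\varepsilon q(x)^{s/2})\le2e^{-u}$.

Proposition 4 now gives $\|F\|\le(6e)^s\varepsilon\|\Sigma\|^{s/2}$ with probability at least $1-e^{-t}$. Since $r\ge1$, the ratio $u/(r+t)$ is bounded in terms of $s$ alone. ∎

This rate is due to Al-Ghattas, Chen and Sanz-Alonso [2]. Their proof and its simplification by Abdalla and Vershynin [1] use generic chaining. They also cover arbitrary index sets, which the present argument does not. Taking $t=r$ and $n\ge r^{s-1}$ in Corollary 5 gives the sub-Gaussian case of [14, Theorem 2], with probability at least $1-e^{-r}$.
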